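\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{con}[thm]{Construction}
\newtheorem{asn}[thm]{Assumption}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
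\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\ul}{\underline}
\newcommand{\APC}{\mathrm{APC}}
\newcommand{\TAPC}{\mathrm{TAPC}}
\newcommand{\Mor}{\mathrm{Mor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\title[Buchweitz's theorem for $N$-complexes]{A short proof of Buchweitz's theorem for $N$-complexes over an exact category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80; Secondary 16E65, 18G35, 18G65}
\keywords{$N$-complex, exact category, singularity category, monomorphism category.}

\begin{document}

\begin{abstract}
Frank and Schulze extended Buchweitz's description of the singularity category to $N$-complexes over an exact category. We give a short proof of their theorem under the same hypotheses. The categories involved are compared inside one Verdier quotient of the homotopy category. Full faithfulness then comes from a single lemma on null-homotopies. Essential surjectivity comes from ordinary resolutions of single objects, whose terms are repeated to form $N$-complexes.
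\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A finitely generated module over a Gorenstein ring has a projective resolution which, far enough to the left, agrees with an acyclic complex of projectives. Buchweitz \cite{Buc21} turned this observation into triangle equivalences between three categories: the homotopy category of such acyclic complexes, the stable category of maximal Cohen--Macaulay modules, and the bounded derived category modulo perfect complexes. Related results are due to Keller and Vossieck \cite{KV87} and to Rickard \cite{Ric89}.

\smallskip

Frank and Schulze \cite{FS24} generalized the theorem in two directions at once. Modules give way to objects of an exact category, and the relation $d^2=0$ to $d^N=0$ for some $N\geq2$. In the statement, $\APC_N(\F)$ consists of the acyclic $N$-complexes of projectives over $\F$, and $\Mor^{\mathrm m}_{N-2}(\F)$ of the chains of $N-2$ admissible monics. Underlining denotes stable categories, and $\ul\D^b_N(\E)$ is the $N$-singularity category.

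\begin{thmA}[Frank--Schulze]\label{thm:A}
Let $\F$ be a fully exact, replete subcategory of an idempotent complete exact category $\E$. Assume that $\F$ is Frobenius, that $\Prj(\F)=\Prj(\E)$, and that each object of $\E$ has a projective resolution with some syzygy in $\F$. Then the $N$-syzygy $\Omega^1$, the hard truncation $\tau^{\leq0}$ and the embedding $\iota^0$ induce triangle equivalences
\[
\begin{tikzcd}[column sep=small]
\ul{\APC}_N(\F) \ar[rr,"\ul\Omega^1"] \ar[rd,"\ul\tau^{\leq0}"'] && \ul{\Mor}^{\mathrm m}_{N-2}(\F) \ar[ld,"\ul\iota^0"]\\
& \ul\D^b_N(\E),
\end{tikzcd}
\]
and this diagram commutes up to natural isomorphism.
\end{thmA}

Several cases have proofs of their own. Bahiraei, Hafezi and Nematbakhsh \cite{BHN16} study $N$-complexes over a ring by passing to triangular matrix rings. Christensen et al.\ \cite{Chr+23} treat $N=2$ for cotorsion pairs, and Brightbill and Miemietz \cite{BM24} treat Gorenstein Abelian categories. Adapting a construction of the latter, Liang \cite{Lia26} recently obtained the horizontal equivalence for Gorenstein projective modules without a Gorenstein hypothesis.

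To our knowledge, the only proof in full generality is that of \cite{FS24}. It resolves bounded above $N$-complexes by arrays of bicartesian squares and verifies directly that $\ul\tau^{\leq0}$ respects triangles. Full faithfulness is obtained by a calculation with roofs modelled on \cite{Orl09}, together with a homotopy construction from \cite{BM24}.

\smallskip

The proof given here needs none of these steps. Let $\Q$ be the homotopy category of all $N$-complexes over $\E$, modulo the bounded above acyclic ones and the bounded below ones with projective terms. We argue as follows.
\begin{enumerate}[label=(\arabic*)]
\item The category $\ul\D^b_N(\E)$ embeds into $\Q$, and there each $T\in\APC_N(\F)$ is isomorphic to $\tau^{\leq0}T$ and to $\iota^0\Omega^1T$. So $\ul\tau^{\leq0}$ is a restriction of the quotient functor. In particular, it is triangulated.
\item There are no non-zero morphisms from $T$ to the objects killed in $\Q$. This gives full faithfulness of both $\ul\tau^{\leq0}$ and $\ul\Omega^1$.
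\item The essential images are now triangulated subcategories, so it suffices to reach generators. These are reached by repeating the terms of ordinary resolutions.
\end{enumerate}

The ingredients have precedents. For $N=2$, Iyama, Kato and Miyachi \cite{IKM11} use the quotient by bounded below complexes in the same spirit; see also \cite{BJO15} for full faithfulness of truncation. For the passage between complexes and $N$-complexes by omitting or repeating terms, compare \cite{KW98,IKM16}. The lemma on null-homotopies is a variant of \cite[Lem.~3.3]{IKM17}. The basic facts on acyclicity in Lemmas~\ref{lem:closure}, \ref{lem:soft} and \ref{lem:Omega} are also found in \cite{FS24}, from where we borrow the reduction to contractions and the use of the obscure axiom. What we contribute is the arrangement (1)--(3), which makes resolutions of general $N$-complexes and of general chains unnecessary.

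No result of \cite{FS24} is assumed. Apart from textbook material, we import only the exact and Frobenius structures on $N$-complexes and on chains of monics, which are needed to state the theorem. Theorem~\ref{thm:A} is contained in the case $n=0$ of Theorem~\ref{thm:main}.

\section{Preliminaries}

We fix $N\geq2$. Subcategories are full and additive. The source of a fully faithful triangle functor is identified with its essential image, which is a triangulated subcategory. Verdier quotients are formed in a larger universe if necessary.

\subsection{Exact and stable categories}

Admissible monics and epics are written $\mono$ and $\epi$. An exact category $\F$ which is a subcategory of an exact category $\E$ is \textbf{fully exact} if a sequence in $\F$ is short exact in $\F$ precisely when it is so in $\E$. An ordinary complex $X$ is \textbf{acyclic} if its differentials factor as $X^k\epi Z^{k+1}\mono X^{k+1}$ with short exact sequences $Z^k\mono X^k\epi Z^{k+1}$.

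\begin{prp}[{\cite[2.16, 3.5, 10.3, 10.9, 10.11]{Buh10}}]\label{prp:exact}
Let $\E$ be an exact category.
\begin{enumerate}
\item\label{ex:obscure} If $p$ has a kernel and some composite $pa$ is an admissible epic, then so is $p$.
\item\label{ex:noether} Admissible monics $A\mono B\mono C$ induce an admissible monic $B/A\mono C/A$.
\item\label{ex:cone} The mapping cone of a morphism of acyclic complexes is acyclic.
\item\label{ex:thick} If $\E$ is idempotent complete, then a complex which is a direct summand of an acyclic complex in the homotopy category is acyclic.
\end{enumerate}
\end{prp}

We write $\ul\E$ for $\E$ modulo the morphisms factoring through projectives. For a Frobenius category this quotient is triangulated, and short exact sequences give rise to distinguished triangles in a functorial way. An exact functor between Frobenius categories which preserves projective-injectives induces a triangle functor; see \cite[\S I.2]{Hap88}.

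\subsection{Categories of $N$-complexes}

An \textbf{$N$-complex} over an additive category $\A$ is a sequence of morphisms $d\colon X^k\to X^{k+1}$, $k\in\ZZ$, with $d^N=0$. Throughout, $d^r$ denotes a composite of $r$ differentials, and $d^0=\id$. With the termwise split (\textbf{termsplit}) short exact sequences, $N$-complexes form a Frobenius category $\C_N(\A)$. Its stable category is the homotopy category $\K_N(\A)$; see \cite[Thms.~2.1, 2.3]{IKM17}. The superscripts $+$, $-$ and $b$ select the $N$-complexes which are bounded below, bounded above and bounded, respectively.

For $1\leq t\leq N$, let $\mu^s_t(A)$ consist of copies of $A$ in degrees $s-t+1,\dots,s$, joined by identities. The Frobenius structure is given by termsplit sequences
\begin{equation}\label{eq:IP}
X\overset{i_X}{\mono} I(X)\epi\Sigma X
\qquad\text{and}\qquad
\Sigma^{-1}X\mono P(X)\epi X
\end{equation}
with projective-injective middle terms
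\[
I(X)=\bigoplus_{k\in\ZZ}\mu^k_N(X^k),\qquad P(X)=\bigoplus_{k\in\ZZ}\mu^{k+N-1}_N(X^k).
\]
The components of $i_X$ are the maps $d^{k-j}\colon X^j\to X^k$ for $j\leq k<j+N$. Each term of $\Sigma^{\pm1}X$ is a finite sum of terms of $X$. The \textbf{cone} of $f\colon X\to Y$ is the cokernel of $\binom{i_X}{-f}\colon X\to I(X)\oplus Y$. It is a termsplit extension of $\Sigma X$ by $Y$, and it is the usual mapping cone if $N=2$.

A morphism $X\to Y$ is null-homotopic if and only if it factors through $i_X$. Any $h\colon X^k\to Y^{k-N+1}$ defines a morphism $[h]\colon X\to\mu^k_N(X^k)\to Y$, with components
\begin{equation}\label{eq:h}
[h]^{k-j}=d^{N-1-j}\,h\,d^{j}\qquad(0\leq j\leq N-1)
\end{equation}
and zero in all other degrees. Given one such $h_k$ for each $k$, the sum $\sum_k[h_k]$ is termwise finite and null-homotopic.

Finally, the \textbf{hard truncations} of $X$ form a termsplit sequence
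\begin{equation}\label{eq:tau}
\tau^{>n}X\mono X\epi\tau^{\leq n}X.
\end{equation}

\subsection{Categories of monics}

For an exact category $\E$, we abbreviate by $\M(\E)=\Mor^{\mathrm m}_{N-2}(\E)$ the category of chains $Y=(Y_1\mono\cdots\mono Y_{N-1})$.

\begin{prp}[{\cite[Props.~3.5, 3.9, Thm.~3.12]{BM24}}]\label{prp:M}
The termwise short exact sequences make $\M(\E)$ an exact category. Its projectives are the chains of split admissible monics between projectives of $\E$. If $\E$ is Frobenius, then so is $\M(\E)$.
\end{prp}

For $1\leq t\leq N-1$, let $\mu_t(A)$ be the chain which ends with $t$ copies of $A$, joined by identities, and is zero before. The functor $\iota^n\colon\M(\E)\to\C^b_N(\E)$ places $Y_r$ in degree $n+1-N+r$, so that the chain ends in degree $n$.

\subsection{Verdier quotients}

We recall two criteria of Verdier \cite[Ch.~II, \S2.3]{Ver96} in the form in which we use them.

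\begin{lem}\label{lem:verdier}
Let $\V$ be a triangulated subcategory of a triangulated category $\T$.
\begin{enumerate}
\item\label{v:orth} If $\Hom_\T(X,\V)=0$, then $\Hom_\T(X,Y)\to\Hom_{\T/\V}(X,Y)$ is bijective for all $Y$.
\item\label{v:sub} Let $\U$ and $\V'\subseteq\U\cap\V$ be triangulated subcategories of $\T$. If every morphism from an object of $\V$ to an object of $\U$ factors through an object of $\V'$, then $\U/\V'\to\T/\V$ is fully faithful.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Hom_{\T/\V}(X,Y)$ is the filtered colimit of the groups $\Hom_\T(X,Y')$, indexed by the morphisms $s\colon Y\to Y'$ with cone in $\V$. In case \ref{v:orth}, all transition maps are bijective. In case \ref{v:sub}, let $Y\in\U$ and complete $s$ to a triangle $V\to Y\to Y'\to\Sigma V$. Factor $V\to Y$ through some $V'\in\V'$. The morphism from $Y$ to the cone of $V'\to Y$ then factors through $s$. Hence the indices which compute morphisms in $\U/\V'$ are cofinal.
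\end{proof}

\section{$N$-acyclicity}

In this section, $\E$ is an arbitrary exact category and $\cP=\Prj(\E)$. The results will be applied to both categories in Theorem~\ref{thm:A}.

\subsection{Contraction and expansion}

We pass between $N$-complexes and ordinary complexes by omitting or repeating terms.

\begin{dfn}
For integers $a<b<a+N$, the corresponding \textbf{contraction} of $X\in\C_N(\E)$ is the $2$-complex
\[
\gamma X\colon\quad\cdots\to X^{b-N}\to X^a\to X^b\to X^{a+N}\to X^{b+N}\to\cdots,
\]
with $X^a$ in degree $a$ and with powers of $d$ as differentials. We call $X$ \textbf{acyclic} if all its contractions are acyclic. It is \textbf{totally acyclic} if moreover $\Hom_\E(X,P)$ is an acyclic $N$-complex of Abelian groups for each $P\in\cP$.
\end{dfn}

A contraction $\gamma$ preserves termsplit sequences. It retains exactly two out of any $N$ consecutive degrees, so it sends $\mu^k_N(A)$ to a complex of the form $A\xrightarrow{\id}A$. Thus $I(X)$ and $P(X)$ are acyclic for every $X$, and $\gamma$ induces an additive functor $\K_N(\E)\to\K_2(\E)$.

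\begin{lem}\label{lem:closure}
Acyclic $N$-complexes are closed under termsplit extensions and under $\Sigma^{\pm1}$. If $\E$ is idempotent complete, they are also closed under direct summands in $\K_N(\E)$.
\end{lem}

\begin{proof}
Fix a contraction $\gamma$. A termsplit extension of $2$-complexes is the cone of a morphism between its end terms, one of them shifted. So the claims on extensions and summands follow from Proposition~\ref{prp:exact}\ref{ex:cone} and \ref{ex:thick}.

Let $X$ be acyclic. In $\gamma I(X)=\bigoplus_k\gamma\mu^k_N(X^k)$, the summands whose index $k$ is retained by $\gamma$ add up to $I(\gamma X)$. The others add up to an acyclic complex $C$, and
\[
\gamma(i_X)=\binom{i_{\gamma X}}{c}\colon\gamma X\to I(\gamma X)\oplus C
\]
for some $c$. The cokernel $\gamma\Sigma X$ is therefore the cone of $-c$, which is acyclic by Proposition~\ref{prp:exact}\ref{ex:cone}. The argument for $\Sigma^{-1}X$ is dual.
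\end{proof}

\begin{ntn}
By Lemma~\ref{lem:closure}, the acyclic $N$-complexes define triangulated subcategories $\K^{\infty,\varnothing}_N(\E)$, $\K^{-,\varnothing}_N(\E)$ and $\K^{b,\varnothing}_N(\E)$ of $\K_N(\E)$, $\K^-_N(\E)$ and $\K^b_N(\E)$, respectively.

Let $\APC_N(\E)\supseteq\TAPC_N(\E)$ consist of the acyclic, respectively totally acyclic, $N$-complexes with terms in $\cP$. By the same lemma, $\APC_N(\E)$ is closed under termsplit extensions and contains the sequences \eqref{eq:IP} for each of its objects. So it is Frobenius, and $\ul{\APC}_N(\E)\to\K_N(\E)$ is a fully faithful triangle functor. We denote by $\ul{\TAPC}_N(\E)$ the full subcategory of $\ul{\APC}_N(\E)$ on the totally acyclic objects.
\end{ntn}

\begin{con}\label{con:expansion}
Let $s\in\ZZ$ and $1\leq t\leq N-1$. Define a non-decreasing map $\phi\colon\ZZ\to\ZZ$ by
\[
\phi(k)=\begin{cases}-1,& s-N<k\leq s-t,\\ 0,& s-t<k\leq s,\end{cases}
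\qquad\qquad\phi(k+N)=\phi(k)+2.
\]
The \textbf{expansion} $\varepsilon^s_tX$ of a $2$-complex $X$ has the term $X^{\phi(k)}$ in degree $k$, and differentials $d^{\phi(k+1)-\phi(k)}$. In other words, even terms are repeated $t$ times and odd terms $N-t$ times, with the last copy of $X^0$ in degree $s$. Any $N$ consecutive differentials compose to $d^2=0$, so this is an $N$-complex.
\end{con}

\begin{lem}\label{lem:expansion}
If $X$ is acyclic, then so is $\varepsilon^s_tX$.
\end{lem}

\begin{proof}
In the contraction for $a<b<a+N$, the differentials are alternately $d^e$ and $d^{2-e}$, where $e=\phi(b)-\phi(a)\in\{0,1,2\}$. If $e=1$, we get $X$ up to renumbering. Otherwise, identities alternate with zero maps.
\end{proof}

\subsection{Syzygies and soft truncations}

Let $X$ be an acyclic $N$-complex. For $0\leq r\leq N-1$, put
\[
Z^n_r=Z^n_r(X)=\ker(d^r\colon X^n\to X^{n+r}).
\]
For $r\geq1$, acyclicity says that $d^r$ induces an admissible epic $X^n\epi Z^{n+r}_{N-r}$ with kernel $Z^n_r$. It follows that $d^{N-r}$ induces an isomorphism
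\begin{equation}\label{eq:coker}
\coker(d^r\colon X^{n-N}\to X^{n-N+r})\cong Z^n_r.
\end{equation}
For $r<s\leq N-1$, the pullback of $X^n\epi Z^{n+r}_{N-r}$ along the inclusion of $Z^{n+r}_{s-r}$ is the kernel of $d^{s-r}d^r=d^s$. This gives a short exact sequence
\begin{equation}\label{eq:Z}
Z^n_r\mono Z^n_s\overset{d^r}{\epi}Z^{n+r}_{s-r},
\end{equation}
which trivially exists for $r=0$ as well.

\begin{dfn}
The \textbf{$N$-syzygy} of $X$ at $n$ is the chain $\Omega^nX=(Z^n_1\mono\cdots\mono Z^n_{N-1})$ in $\M(\E)$. The \textbf{soft truncation} $\sigma_nX$ is the $N$-complex
\[
\cdots\to0\to Z^n_1\mono\cdots\mono Z^n_{N-1}\mono X^n\to X^{n+1}\to\cdots,
\]
with $Z^n_r$ in degree $n-N+r$.
\end{dfn}

By \eqref{eq:coker}, there is a natural termwise admissible epic $X\to\sigma_nX$, which is the identity in degrees $\geq n$. Since $\tau^{\leq n}\sigma_{n+1}X=\iota^n\Omega^{n+1}X$, we obtain natural morphisms
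\begin{equation}\label{eq:pi}
X\longrightarrow\tau^{\leq n}X\longrightarrow\iota^n\Omega^{n+1}X.
\end{equation}
Their composite is denoted by $\pi_X$.

\begin{lem}\label{lem:soft}
Let $X$ be an acyclic $N$-complex.
\begin{enumerate}
\item\label{soft:ac} The $N$-complex $\sigma_nX$ is acyclic.
\item\label{soft:qis} If $\E$ is idempotent complete, then the cone of $\tau^{\leq n}X\to\iota^n\Omega^{n+1}X$ is bounded above and acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{soft:ac} A contraction retains two degrees $n-N+r$ and $n-N+s$ with $0\leq r<s\leq N-1$. Applied to $\sigma_nX$, it yields
\[
\cdots\to0\to Z^n_r\to Z^n_s\xrightarrow{d^r}X^{n+r}\xrightarrow{d^{s-r}}X^{n+s}\to\cdots.
\]
This complex is acyclic by \eqref{eq:Z} and the acyclicity of $X$.

\ref{soft:qis} The morphism $X\to\sigma_{n+1}X$ induces a morphism between the triangles given by \eqref{eq:tau}. It is the identity on $\tau^{>n}$, and both middle terms vanish in $\K_N(\E)/\K^{\infty,\varnothing}_N(\E)$ by \ref{soft:ac}. So the induced morphism on $\tau^{\leq n}$ is invertible in this quotient. Its cone is then a direct summand of an acyclic $N$-complex in $\K_N(\E)$, see \cite[Prop.~2.1.35]{Nee01}, and is acyclic by Lemma~\ref{lem:closure}. It is bounded above because the source and the target are.
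\end{proof}

\begin{lem}\label{lem:Omega}
The functor $\Omega^n\colon\APC_N(\E)\to\M(\E)$ is exact and sends each $I(T)$ to a projective. Hence it induces a functor $\ul\Omega^n\colon\ul{\APC}_N(\E)\to\ul\M(\E)$, which is triangulated if $\E$ is Frobenius.
\end{lem}

\begin{proof}
Let $T'\mono T\epi T''$ be a termsplit sequence in $\APC_N(\E)$. As kernels commute with kernels, $p\colon Z^n_r(T)\to Z^n_r(T'')$ has the kernel $Z^n_r(T')$. The admissible epic
\[
T^{n-N+r}\epi (T'')^{n-N+r}\epi Z^n_r(T'')
\]
factors through $p$. So $p$ is an admissible epic by Proposition~\ref{prp:exact}\ref{ex:obscure}, and $\Omega^n$ is exact.

Each chain $\Omega^n\mu^k_N(T^k)$ is zero or of the form $\mu_t(T^k)$, and it is zero for almost all $k$. So $\Omega^nI(T)$ is projective by Proposition~\ref{prp:M}. The last claim follows because any projective-injective $T$ is a direct summand of $I(T)$.
\end{proof}

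\subsection{Null-homotopies}

The following lemma is the only place where we construct a homotopy.

\begin{lem}\label{lem:null}
A morphism $f\colon X\to Y$ in $\C_N(\E)$ is null-homotopic in each of the following cases:
\begin{enumerate}
\item\label{null:proj} $X\in\C_N(\cP)$, and $Y$ is bounded above and acyclic.
\item\label{null:inj} $X$ is totally acyclic, and $Y\in\C^+_N(\cP)$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{null:proj} There is a $k$ such that $f$ vanishes in degrees $>k$. Then $df^k=f^{k+1}d=0$, so $f^k$ factors through $Z^k_1(Y)$. As $X^k$ is projective, $f^k=d^{N-1}h_k$ for some $h_k\colon X^k\to Y^{k-N+1}$. By \eqref{eq:h}, the morphism $f-[h_k]$ vanishes in degrees $>k-1$. Iterating gives $f=\sum_{j\leq k}[h_j]$.

\ref{null:inj} There is a $k$ such that $f$ vanishes in degrees $<k$. Then $f^kd=df^{k-1}=0$. As $\Hom_\E(X,Y^k)$ is acyclic, $f^k=h\,d^{N-1}$ for some $h\colon X^{k+N-1}\to Y^k$. By \eqref{eq:h}, the morphism $f-[h]$ vanishes in degrees $<k+1$, and we iterate as before.
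\end{proof}

\section{Stabilized $N$-derived categories}

From now on, $\E$ is an idempotent complete exact category. We keep the notation $\cP=\Prj(\E)$, write $\K=\K_N(\E)$, and fix $n\in\ZZ$.

\subsection{An ambient quotient}

We embed the bounded derived category, and then its stabilization, into quotients of $\K$. Set
\[
\D^b_N(\E)=\K^b_N(\E)/\K^{b,\varnothing}_N(\E)
\qquad\text{and}\qquad
\D'=\K/\K^{-,\varnothing}_N(\E).
\]

\begin{lem}\label{lem:D}\
\begin{enumerate}
\item\label{D:b} The canonical functor $\D^b_N(\E)\to\D'$ is fully faithful.
\item\label{D:proj} For $X\in\C_N(\cP)$ and $Y\in\C_N(\E)$, the map $\Hom_\K(X,Y)\to\Hom_{\D'}(X,Y)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{D:b} Let $X$ be bounded above and acyclic, and let $Y$ be bounded. Choose $m$ such that $Y$ vanishes in degrees $<m$. Any morphism $X\to Y$ kills the kernel of $X\to\sigma_mX$, which lies in degrees $<m$. So it factors through $\sigma_mX$, which is bounded, and acyclic by Lemma~\ref{lem:soft}\ref{soft:ac}. Now apply Lemma~\ref{lem:verdier}\ref{v:sub}.

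\ref{D:proj} Combine Lemmas~\ref{lem:null}\ref{null:proj} and \ref{lem:verdier}\ref{v:orth}.
\end{proof}

Thus $\D^b_N(\E)$, $\K^+_N(\cP)$ and $\K^b_N(\cP)$ are triangulated subcategories of $\D'$. The last one is the category of \textbf{perfect} $N$-complexes.

\begin{dfn}
The \textbf{$N$-singularity category} and its \textbf{ambient category} are
\[
\ul\D^b_N(\E)=\D^b_N(\E)/\K^b_N(\cP)
\qquad\text{and}\qquad
\Q=\D'/\K^+_N(\cP).
\]
\end{dfn}

\begin{prp}\label{prp:Q}\
\begin{enumerate}
\item\label{Q:emb} The canonical triangle functor $J\colon\ul\D^b_N(\E)\to\Q$ is fully faithful.
\item\label{Q:hom} For $T\in\TAPC_N(\E)$ and $Y\in\C_N(\E)$, the map $\Hom_\K(T,Y)\to\Hom_\Q(T,Y)$ is bijective.
\item\label{Q:tail} For $X\in\C_N(\cP)$ and $m\in\ZZ$, the morphism $X\to\tau^{\leq m}X$ is invertible in $\Q$.
\end{enumerate}
\end{prp}

\begin{proof}
\ref{Q:emb} Let $X\in\C^+_N(\cP)$ and $Y\in\C^b_N(\E)$. By Lemma~\ref{lem:D}\ref{D:proj}, any morphism $X\to Y$ in $\D'$ comes from $\C_N(\E)$. So it factors through the perfect $N$-complex $\tau^{\leq m}X$ for large $m$, and Lemma~\ref{lem:verdier}\ref{v:sub} applies.

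\ref{Q:hom} By Lemma~\ref{lem:D}\ref{D:proj}, we have $\Hom_\K(T,-)=\Hom_{\D'}(T,-)$. This functor vanishes on $\K^+_N(\cP)$ by Lemma~\ref{lem:null}\ref{null:inj}, so Lemma~\ref{lem:verdier}\ref{v:orth} applies.

\ref{Q:tail} In the triangle given by \eqref{eq:tau}, the term $\tau^{>m}X$ lies in $\K^+_N(\cP)$.
\end{proof}

\subsection{Stabilized truncations}

By Proposition~\ref{prp:M}, the functor $\iota^n$ sends projectives to perfect $N$-complexes. It therefore induces $\ul\iota^n\colon\ul\M(\E)\to\ul\D^b_N(\E)$.

For $T\in\APC_N(\E)$, the second morphism in \eqref{eq:pi} is invertible in $\D'$ by Lemma~\ref{lem:soft}\ref{soft:qis}. Hence $\tau^{\leq n}T$ belongs to the subcategory $\D^b_N(\E)$ of $\D'$, and truncation is a functor $\APC_N(\E)\to\D^b_N(\E)$. This is the usual interpretation, since the bounded above derived category $\K^-_N(\E)/\K^{-,\varnothing}_N(\E)$ is a full subcategory of $\D'$.

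\begin{prp}\label{prp:tau}
Truncation induces a triangle functor $\ul\tau^{\leq n}\colon\ul{\APC}_N(\E)\to\ul\D^b_N(\E)$ with
\[
\ul\tau^{\leq n}\cong\ul\iota^n\circ\ul\Omega^{n+1}.
\]
The composite $J\circ\ul\tau^{\leq n}$ is isomorphic to the canonical functor $\ul{\APC}_N(\E)\to\Q$. The restriction of $\ul\tau^{\leq n}$ to $\ul{\TAPC}_N(\E)$ is fully faithful.
\end{prp}

\begin{proof}
For $T\in\APC_N(\E)$, both morphisms in \eqref{eq:pi} are invertible in $\Q$, the first one by Proposition~\ref{prp:Q}\ref{Q:tail}. So after composition with $J$, both $\tau^{\leq n}$ and $\iota^n\Omega^{n+1}$ become naturally isomorphic to
\[
\APC_N(\E)\to\ul{\APC}_N(\E)\to\K\to\Q.
\]
The last two arrows are triangle functors, and $J$ is a fully faithful triangle functor. This proves the first two statements. The third follows from Proposition~\ref{prp:Q}\ref{Q:hom}.
\end{proof}

\subsection{Stabilized syzygies}

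We now bring in the Frobenius subcategory.

\begin{asn}\label{asn}
The category $\F$ is a Frobenius category and a fully exact, replete subcategory of $\E$ with $\Prj(\F)=\cP$.
\end{asn}

For $P\in\cP$, the functor $\Hom(-,P)$ is exact on $\F$. Hence $\APC_N(\F)\subseteq\TAPC_N(\E)$. Since $I(T)$ is the same over $\F$ and over $\E$, the induced functor on stable categories is fully faithful. Syzygies of objects of $\APC_N(\F)$ may be computed in either category.

Splicing a projective resolution and an injective coresolution in $\F$, we can write any $A\in\F$ as the cokernel of a differential, in any prescribed degree, of some $Q\in\APC_2(\F)$. By Lemma~\ref{lem:expansion}, all expansions of $Q$ lie in $\APC_N(\F)$.

\begin{prp}\label{prp:syz}
Under Assumption~\ref{asn}, the functor $\ul\Omega^{n+1}\colon\ul{\APC}_N(\F)\to\ul\M(\F)$ is a triangle equivalence.
\end{prp}

\begin{proof}
We write $\Omega=\Omega^{n+1}$ and $\iota=\iota^n$. By Lemma~\ref{lem:Omega}, $\ul\Omega$ is a triangle functor.

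\smallskip
\emph{Full faithfulness.} Let $T\in\APC_N(\F)$ and $Y\in\M(\F)$. The $N$-complex $\iota Y$ vanishes in degree $n+1-N$. So any morphism $T\to\iota Y$ factors uniquely through the cokernels of the maps $d^r\colon T^{n+1-N}\to T^{n+1-N+r}$. By \eqref{eq:coker}, this means that
\[
\Hom_{\M(\F)}(\Omega T,Y)\to\Hom_{\C_N(\E)}(T,\iota Y),\qquad g\mapsto\iota(g)\,\pi_T,
\]
is a bijection. It is natural in $T$. Hence $\iota(g)\pi_T$ factors through $i_T\colon T\to I(T)$ if and only if $g$ factors through $\Omega(i_T)$. By Lemma~\ref{lem:Omega}, $\Omega(i_T)$ is an admissible monic into a projective-injective of $\M(\F)$. So the latter condition says that $g$ is zero in $\ul\M(\F)$, and we obtain
\[
\Hom_{\ul\M(\F)}(\Omega T,Y)\cong\Hom_\K(T,\iota Y).
\]
Now let $S\in\APC_N(\F)$. By naturality of $\pi$, the composite
\[
\Hom_\K(T,S)\xrightarrow{\ \ul\Omega\ }\Hom_{\ul\M(\F)}(\Omega T,\Omega S)\cong\Hom_\K(T,\iota\Omega S)
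\]
is $f\mapsto\pi_Sf$. It is bijective by Proposition~\ref{prp:Q}\ref{Q:hom}, because $\pi_S$ is invertible in $\Q$. So $\ul\Omega$ is fully faithful.

\smallskip
\emph{Essential surjectivity.} The essential image of $\ul\Omega$ is now a triangulated subcategory. Let $A\in\F$ and $1\leq t\leq N-1$. Choose $Q\in\APC_2(\F)$ with $A=\coker(Q^{-1}\to Q^0)$. In degrees $n+1-N,\dots,n$, the expansion $\varepsilon^n_tQ$ consists of $N-t$ copies of $Q^{-1}$ followed by $t$ copies of $Q^0$. By \eqref{eq:coker},
\[
\Omega(\varepsilon^n_tQ)\cong\mu_t(A).
\]
It remains to see that every $Y\in\M(\F)$ is an iterated extension of such chains. Suppose that $Y$ vanishes outside its last $t$ terms. By Proposition~\ref{prp:exact}\ref{ex:noether}, there is a short exact sequence $\mu_t(Y_{N-t})\mono Y\epi Y'$ in $\M(\F)$, where $Y'_r=Y_r/Y_{N-t}$ for $r\geq N-t$. The chain $Y'$ vanishes outside its last $t-1$ terms, and we conclude by induction on $t$.
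\end{proof}

\subsection{Buchweitz's Theorem}

The hypothesis on syzygies enters only in the following step.

\begin{prp}\label{prp:dense}
In addition to Assumption~\ref{asn}, suppose that each object of $\E$ has a projective resolution with some syzygy in $\F$. Then $\ul\tau^{\leq n}\colon\ul{\APC}_N(\F)\to\ul\D^b_N(\E)$ is essentially surjective.
\end{prp}

\begin{proof}
By Proposition~\ref{prp:Q}\ref{Q:hom}, the essential image $\U$ of $\ul{\APC}_N(\F)$ in $\Q$ is a triangulated subcategory. By Propositions~\ref{prp:Q}\ref{Q:emb} and \ref{prp:tau}, it suffices to show that $\U$ contains all bounded $N$-complexes. In view of \eqref{eq:tau}, we need only consider the stalks $\mu^s_1(A)$ with $A\in\E$ and $s\in\ZZ$.

By hypothesis, there is an acyclic complex
\[
0\to B\to R^{-g}\to\cdots\to R^{-1}\to A\to0
\]
with $g\geq0$, $B\in\F$ and $R^{-g},\dots,R^{-1}\in\cP$. Choose $Q\in\APC_2(\F)$ with $B=\coker(Q^{-g-2}\to Q^{-g-1})$. Splicing gives an acyclic complex
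\[
R\colon\quad\cdots\to Q^{-g-2}\to Q^{-g-1}\to R^{-g}\to\cdots\to R^{-1}\to A\to0
\]
over $\E$, with $A$ in degree $0$.

Put $X=\varepsilon^s_1R$. This $N$-complex is bounded above, and acyclic by Lemma~\ref{lem:expansion}, so it vanishes in $\Q$. As $\tau^{>s-1}X=\mu^s_1(A)$, the triangle given by \eqref{eq:tau} shows that $\Sigma\mu^s_1(A)\cong\tau^{\leq s-1}X$ in $\Q$. The $N$-complex $\tau^{\leq s-1}X$ has projective terms and agrees with $\varepsilon^s_1Q$ in all sufficiently small degrees. By Proposition~\ref{prp:Q}\ref{Q:tail}, the two are isomorphic in $\Q$. Since $\varepsilon^s_1Q\in\APC_N(\F)$, it follows that $\mu^s_1(A)\in\U$.
\end{proof}

\begin{thm}[Buchweitz's Theorem for $N$-complexes]\label{thm:main}
Let $\E$ and $\F$ be as in Theorem~\ref{thm:A}, and let $n\in\ZZ$. The diagram
\[
\begin{tikzcd}[row sep=large]
\ul{\APC}_N(\F) \ar[rr,"\ul\Omega^{n+1}","\simeq"'] \ar[rd,"\simeq"] \ar[dd,hook]
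&& \ul\M(\F) \ar[ld,"\simeq"'] \ar[dd,hook]\\
& \ul\D^b_N(\E)\\
\ul{\TAPC}_N(\E) \ar[ru,"\ul\tau^{\leq n}"] \ar[rr,"\ul\Omega^{n+1}"']
&& \ul\M(\E) \ar[lu,"\ul\iota^n"']
\end{tikzcd}
\]
commutes up to natural isomorphism. The vertical functors are fully faithful, and those marked $\simeq$ are triangle equivalences.
\end{thm}

\begin{proof}
The left vertical functor was discussed after Assumption~\ref{asn}. The right one is fully faithful because $\M(\F)$ and $\M(\E)$ have the same projectives by Proposition~\ref{prp:M}. The lower triangle commutes by Proposition~\ref{prp:tau}, and the upper one is its restriction.

The functor $\ul\tau^{\leq n}\colon\ul{\APC}_N(\F)\to\ul\D^b_N(\E)$ is a triangle equivalence by Propositions~\ref{prp:tau} and \ref{prp:dense}. The upper horizontal functor is one by Proposition~\ref{prp:syz}. Finally, $\ul\iota^n\colon\ul\M(\F)\to\ul\D^b_N(\E)$ is isomorphic to $\ul\tau^{\leq n}$ composed with a quasi-inverse of $\ul\Omega^{n+1}$. So it is a triangle equivalence as well.
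\end{proof}

\end{document}
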